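\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title{On the Gersten conjecture concerning flat cohomology of regular local rings containing a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Gersten conjecture for flat cohomology with coefficients in a commutative finite flat group scheme is {\bf false in equal characteristic} $p$. Among group schemes of constant multiplicative rank, we determine those for which injectivity holds on every regular local ring over the base. They are exactly the products of a group of multiplicative type and a unipotent group. For all others, injectivity fails at a divisorial valuation once the base has dimension at least three. This applies to every non-isotrivial ordinary abelian scheme.

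In the positive direction, we prove that the whole Gersten complex is exact for any twist of a constant group scheme by a torsor with {\bf smooth total space}. The structure group of the torsor may be non-reduced.
\end{abstract}

\section{Introduction}\label{Intro}

Recall that a commutative finite locally free group scheme $G$ is of {\it multiplicative type} if its Cartier dual $G^\vee$ is \'etale. It is {\it unipotent} if the fibres of $G^\vee$ are connected. We say that $G$ has {\it constant multiplicative rank} if it is an extension
\begin{equation}\label{MGN}
0\to M\to G\to N\to 0
\end{equation}
with $M$ of multiplicative type and $N$ unipotent. This is the case exactly when the number of geometric points in the fibres of $G^\vee$ is locally constant \cite[II, Lemma 4.8]{Me}. So it always holds over a field, and over a dense open subset of a variety. We call $G$ {\it split} if (\ref{MGN}) splits. {\it Below, ``finite group scheme'' means commutative and finite locally free, varieties are irreducible, and cohomology is fppf cohomology.}

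Let $R$ be a regular semi-local domain with fraction field $K$, and put $U=\Spec R$. The Gersten conjecture for cohomology with coefficients in $G$ is the assertion that the complexes
\begin{equation}\label{Gersten}
0\to H^m(R,G)\to H^m(K,G)\to\bigoplus_{x\in U^{(1)}}H^{m+1}_x(U,G)\to\bigoplus_{x\in U^{(2)}}H^{m+2}_x(U,G)\to\cdots
\end{equation}
are exact.

For local rings of smooth varieties and coefficients of order prime to the characteristic, this is the theorem of Bloch--Ogus \cite{BO} and Gabber \cite{Ga2}; see also \cite{CTHK}. Panin and Zainoulline \cite{PZ} allowed the coefficients to be locally constant rather than constant. At the characteristic, the case of $\mu_{p^n}$ is part of the work of Gros--Suwa \cite{GrS} and Shiho \cite{Sh}. Colliot-Th\'el\`ene and Sansuc \cite{CTS} proved injectivity in degree two for all groups of multiplicative type. For an arbitrary finite group scheme, \v Cesnavi\v cius and Scholze \cite{CS} proved the vanishing of local cohomology below the codimension. The recent counterexamples to Gersten's conjecture in $K$-theory \cite{Fe}, \cite{OA} concern ramified rings of mixed characteristic.

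What remains in equal characteristic is the case of a non-constant group scheme of order divisible by $p$. We have not seen this case stated as a separate conjecture, nor decided. Its difficulty is that such a group scheme need not become constant on any \'etale cover. We show that the answer is negative, and we describe when. Injectivity can fail only in degree two, so that is the degree we consider first.

\begin{thm}\label{Main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a smooth $k$-variety, and let $G$ be a finite $X$-group scheme of {\bf constant multiplicative rank}. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $G$ is split;
\item[\rm(b)] for every regular semi-local domain $R$ and every morphism $\Spec R\to X$, the map $H^2(R,G)\to H^2(\Frac R,G)$ is injective.
\end{itemize}
If $\dim X\ge 3$, they are also equivalent to
\begin{itemize}
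\item[\rm(c)] for every divisorial valuation ring $V$ of $k(X)$ with a centre on $X$, the map $H^2(V,G)\to H^2(k(X),G)$ is injective.
\end{itemize}
\end{thm}

An explicit counterexample of order $p^2$ is given in Example \ref{Explicit}. We do not classify the group schemes whose multiplicative rank jumps. For them, Theorem \ref{Main} shows only that (b) forces the generic fibre to be split.

A non-split group scheme may still satisfy the conjecture on the given variety $X$.

\begin{thm}\label{Positive}
Let $k$ be {\bf any field}. Let $H$ be an affine $k$-group scheme of finite type acting on a finite $k$-group scheme $G_0$. Let $X$ be a smooth affine $k$-variety, and let $T\to X$ be an $H$-torsor such that {\bf $T$ is smooth over $k$}. Put $G=T\times^HG_0$. Then the complexes {\rm(\ref{Gersten})} are exact for the semi-local ring $R$ of any finite family of points of $X$.
\end{thm}

For $H$ finite and constant, this covers all \'etale group schemes and all groups of multiplicative type. The new case is that of a non-smooth $H$. Both theorems apply to abelian schemes.

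\begin{cor}\label{Abelian}
Let $k$ and $X$ be as in Theorem \ref{Main}, and let $A$ be an abelian $X$-scheme of constant $p$-rank.
\begin{itemize}
\item[\rm(i)] The maps $H^2(R,A)\to H^2(\Frac R,A)$ are injective for all regular semi-local domains $R$ over $X$ if and only if every $A[p^n]$ is split.
\item[\rm(ii)] If $A$ is ordinary, this happens if and only if $A$ becomes constant on a finite \'etale cover of $X$.
\item[\rm(iii)] Suppose that $A$ is an ordinary elliptic curve whose classifying morphism $X\to\mathcal M_{1,1,k}$ is smooth. Then the Gersten conjecture holds for all $A[n]$ on the local rings of $X$. If $\dim X\ge3$, it fails for $A[p]$ on a smooth variety birational to $X$.
\end{itemize}
\end{cor}

The plan of the proofs is as follows. For Theorem \ref{Positive}, we use a versal torsor to make the coefficients come from a larger ground field, and then pass to the affine line. For Theorem \ref{Main}, we attach to a non-split $G$ a non-zero vector of $1$-forms, all of whose multiples give Brauer classes dying in $H^2(-,G)$. We then find a valuation at which one of these multiples is regular with non-zero reduction.

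Section \ref{Symbols} collects facts on symbols and unipotent groups. Section \ref{Two} states two key results, Theorems \ref{Vector} and \ref{Efface}. They are proved in Sections \ref{ProofVector} and \ref{ProofEfface} respectively. Section \ref{Basic} constructs the valuation ring. Section \ref{Final} proves Theorem \ref{Main} and Corollary \ref{Abelian}.

\section{Symbols and unipotent group schemes}\label{Symbols}

A finite group scheme $G$ is the kernel of a surjection of smooth affine commutative group schemes \cite[Prop.~2.2.1]{Be}. Hence $R^j\varepsilon_*G=0$ for $j\ge2$, where $\varepsilon$ is the projection from the fppf site to the \'etale site. It also follows that cohomology with supports and coefficients in $G$ satisfies \'etale excision and commutes with filtered limits along affine morphisms. For a finite \'etale morphism there is a trace map. It commutes with base change, and pull-back followed by trace is multiplication by the degree.

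\begin{lem}\label{Unipotent}
Let $R$ be a Noetherian $\FF_p$-algebra and $N$ a unipotent finite $R$-group scheme. Then $H^2(R,N)=0$.
\end{lem}

\begin{proof}
The \'etale $p$-cohomological dimension of $\Spec R$ is at most one \cite[X, Thm.~5.1]{SGA4}. So $H^3(R,G)=0$ for every finite group scheme $G$ killed by a power of $p$. Thus $H^2(R,-)$ is right exact on such group schemes.

Embed $N^\vee$ in a smooth affine commutative group scheme $B$. Let $B_j$ be the kernel of the $j$-th iterate of Frobenius on $B$. The augmentation ideal of $N^\vee$ is nilpotent, so $N^\vee\subset B_s$ for some $s$. Therefore $N$ is a quotient of $B_s^\vee$, which is a successive extension of the groups $(B_{j+1}/B_j)^\vee$.

Each $B_{j+1}/B_j$ is a finite group scheme killed by Frobenius. Its dual is therefore the kernel of a surjection of vector groups \cite[Prop.~1.1]{AM}, and has no $H^2$ on an affine scheme. The lemma follows by right exactness.
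\end{proof}

\begin{lem}\label{Splitting}
Let $G$ be a finite group scheme of constant multiplicative rank over a normal variety $X$ with function field $K$. If $G$ is split over a separable closure of $K$, then it is split over $X$. Over a perfect field every finite group scheme is split.
\end{lem}

\begin{proof}
Over a field there are no non-zero homomorphisms $M^\vee\to N^\vee$. So a section of $G^\vee\to M^\vee$ is unique, and it descends to $K$ by Galois descent. The scheme $M^\vee$ is normal and $G^\vee\to M^\vee$ is finite, so the section extends over $X$. The extension is a homomorphism because it is one generically. Over a perfect field, $(G^\vee)_{\rm red}$ provides a section.
\end{proof}

Let $R$ be an $\FF_p$-algebra. An element $x\in R$ has an Artin--Schreier class in $H^1(R,\ZZ/p)$, and a unit $y$ has a Kummer class in $H^1(R,\mu_p)$. Write
$$[x,y)\in H^2(R,\mu_p)$$
for their cup product. For a field $F$ one has $H^2(F,\mu_p)=\Br(F)[p]$, and $[x,y)$ is, up to a fixed sign, the class of the usual cyclic algebra. There is an additive map
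$$\langle\ \rangle:\Omega^1_F\to H^2(F,\mu_p),\qquad \langle x\,dy/y\rangle=[x,y),$$
see \cite[Thm.~9.2.4]{GS}.

Let $P$ be $\ZZ/p$ or $\alpha_p$, so that $P^\vee$ is $\mu_p$ or $\alpha_p$. An element $x\in F$ defines a class $(x)\in H^1(F,P)$. A class $\xi\in H^1(F,P^\vee)$ is given by some $y\in F^\times/F^{\times p}$ in the first case and by some $b\in F/F^p$ in the second. Put $\omega(\xi)=dy/y$, respectively $\omega(\xi)=db$. In both cases {\it $\omega(\xi)=0$ only if $\xi=0$.}

\begin{lem}\label{Cup}
One has $(x)\cup\xi=\pm\langle x\,\omega(\xi)\rangle$, with a sign independent of $x$ and $\xi$.
\end{lem}

\begin{proof}
For $P=\ZZ/p$ this is the definition. For $P=\alpha_p$ it is a case of the classical description of cup products by algebras \cite{GH}, which we recall. Put
$$D_{x,b}=F\langle X,Y\rangle/(YX-XY-1,\ X^p-x,\ Y^p-b).$$
The group $\alpha_p\times\alpha_p$ acts on $D_{0,0}\cong M_p(F)$ by translating $X$ and $Y$. Its two factors lift to $\GL_p$ through truncated exponentials of multiples of $Y$ and of $X$. The commutator of these lifts is, up to sign, the Cartier pairing. So the cup product is, up to sign, the Brauer class of the twist of $D_{0,0}$ by the pair of torsors $(x,b)$. This twist is $D_{x,b}$.

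If $b=0$, both sides vanish. If $b\ne0$, then $Z=XY$ satisfies $Z^p-Z=xb$ and $YZY^{-1}=Z+1$. Hence $D_{x,b}$ has class $\pm[xb,b)=\pm\langle x\,db\rangle$.
\end{proof}

\begin{exa}\label{Explicit}
Let $R$ be the localization of $\FF_p[a,c,t]$ at a prime containing $t$ and not containing $a$. Put $q=1+t^pa$. Let $G$ be the extension of $\ZZ/p$ by $\mu_p$ which is killed by $p$ and whose fibre over $1$ is the torsor $y^p=q$. Let $\alpha\in H^2(R,G)$ be the image of $[c,a)$. In the fraction field $K$ one has
$$c\,\frac{da}{a}=\frac{cq}{t^pa}\cdot\frac{dq}{q}.$$
So $[c,a)=[cq/(t^pa),q)$ lies in the image of the boundary map $H^1(K,\ZZ/p)\to H^2(K,\mu_p)$, and $\alpha_K=0$.

Now use the homomorphism $R\to\FF_p(a,c)$ sending $t$ to $0$. It sends $q$ to $1$, so $G$ becomes $\mu_p\times\ZZ/p$, and $[c,a)$ stays non-zero. Thus $\alpha\ne0$.
\end{exa}

\section{Annihilating vectors and effaceable group schemes}\label{Two}

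The first definition isolates the role played by $dq/q$ in Example \ref{Explicit}.

\begin{defn}\label{DefVector}
Let $G$ be a finite group scheme over a field $F$ of characteristic $p$, with multiplicative part $M$. Fix an isomorphism $M[p]\cong\mu_p^r$. A vector $\omega=(\omega_1,\dots,\omega_r)\in(\Omega^1_F)^r$ is \emph{annihilating} if, for every $x\in F$, the class
$$\langle x\omega\rangle=(\langle x\omega_1\rangle,\dots,\langle x\omega_r\rangle)\in H^2(F,M[p])$$
maps to zero in $H^2(F,G)$.
\end{defn}

The second is the usual effaceability condition, compare \cite{CTHK}.

\begin{defn}\label{DefEfface}
A finite group scheme $G$ over a smooth affine variety $X$ is \emph{effaceable} if the following holds. Let $\Sigma\subset X$ be a finite set, let $c\ge0$, let $Z\subset X$ be closed of codimension $\ge c+1$, and let $\alpha\in H^m_Z(X,G)$. Then there are an open $X_1\supset\Sigma$ and a closed $Z_1\subset X_1$ of codimension $\ge c$ containing $Z\cap X_1$, such that $\alpha$ maps to zero in $H^m_{Z_1}(X_1,G)$.
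\end{defn}

In checking this condition one may replace the points of $\Sigma$ by closed specializations, and then shrink $X$ around them. Here are the two results on which the paper rests.

\begin{thm}\label{Vector}
Let $G$ be a finite group scheme over a field $F$ of characteristic $p$. Suppose that $G$ is {\bf not split} over a separable closure of $F$. Then over some finite separable extension of $F$ there are an isomorphism $M[p]\cong\mu_p^r$ and a {\bf non-zero} annihilating vector.
\end{thm}

\begin{thm}\label{Efface}
The group scheme $G$ of Theorem \ref{Positive} is effaceable.
\end{thm}

\begin{rem}\label{EffaceImplies}
Theorem \ref{Efface} implies Theorem \ref{Positive}. Put $U=\Spec R$, and let $H^m_{(c)}$ be the colimit of the groups $H^m_Z(U,G)$ over closed $Z\subset U$ of codimension $\ge c$. There are long exact sequences
$$H^m_{(c+1)}\to H^m_{(c)}\to\bigoplus_{x\in U^{(c)}}H^m_x(U,G)\to H^{m+1}_{(c+1)}\to H^{m+1}_{(c)}.$$
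Apply Theorem \ref{Efface} to the affine open neighbourhoods of the given points. It shows that the two outer maps vanish. The resulting short exact sequences splice to (\ref{Gersten}).
\end{rem}

\section{Proof of Theorem \ref{Efface}}\label{ProofEfface}

We begin with a finite group scheme $G$ defined over a field $F$. In this case we follow the method of Gabber, as presented in \cite{CTHK}.

\begin{lem}\label{Line}
Let $S$ be an $F$-variety and $W\subset S$ a closed subset. A class in $H^m_{\Pro^1_W}(\Pro^1_S,G)$ which restricts to zero on the section at infinity restricts to zero in $H^m_{\Aff^1_W}(\Aff^1_S,G)$.
\end{lem}

\begin{proof}
Work on the fppf site of $F$-schemes of finite type, and let $\pi:\Pro^1_F\to\Spec F$ be the projection. Write $G$ as in (\ref{MGN}), choose $n$ killing $M$, and put $\Lambda=\mathcal Hom(\mu_n,M)$. Let $h\in H^2(\Pro^1_F,\mu_n)$ be the first Chern class of $\mathcal O(1)$. Pull-back and cup product with $h$ give a morphism
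\begin{equation}\label{PBF}
G\oplus\Lambda[-2]\to R\pi_*G .
\end{equation}
{\it We claim that it is an isomorphism.} This can be checked after a finite extension of $F$. So we may assume that $N$ is a successive extension of copies of $\ZZ/p$ and $\alpha_p$, and that $M$ is a product of groups $\mu_s$.

Since $R\pi_*\mathbb G_a=\mathbb G_a$, we get $R\pi_*N=N$. It remains to treat $G=\mu_s$. Let $S'$ be a strictly henselian Noetherian local $F$-scheme. The group $H^2(\Pro^1_{S'},\Gm)$ has no torsion \cite[Ch.~II, Thm.~2]{Ga1}. The Kummer sequence then gives $R^1\pi_*\mu_s=0$ and $R^2\pi_*\mu_s=\ZZ/s$, generated by the Chern class.

On $\Pro^1_{S'}$, the complex $R\varepsilon_*\mu_s$ has torsion cohomology sheaves in degrees $0$ and $1$ only, and the second is $p$-primary. The projective line over a separably closed field has cohomological dimension two, and at most one for $p$-primary sheaves. By proper base change, $H^i(\Pro^1_{S'},\mu_s)=0$ for $i\ge3$. This proves the claim.

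By (\ref{PBF}), the given class is $\pi^*\gamma_0+h\cup\pi^*\gamma_1$ with $\gamma_0\in H^m_W(S,G)$ and $\gamma_1\in H^{m-2}_W(S,\Lambda)$. The class $h$ vanishes both at infinity and on $\Aff^1_F$. Hence $\gamma_0=0$, and the restriction to $\Aff^1_S$ vanishes.
\end{proof}

\begin{prop}\label{Constant}
If $F$ is infinite, then $G$ is effaceable on every smooth affine $F$-variety $X$.
\end{prop}

\begin{proof}
Let $\Sigma$, $Z$, $\alpha$ be as in Definition \ref{DefEfface}, and put $d=\dim X$. Gabber's presentation theorem \cite[Thm.~3.1.1]{CTHK} gives an open $X_1\supset\Sigma$, an open $S\subset\Aff^{d-1}_F$ and an \'etale morphism $\varphi:X_1\to\Aff^1_S$ with the following property. It maps $Z\cap X_1$ isomorphically onto a closed subscheme $Z'\subset\Aff^1_S$ which is finite over $S$, and $\varphi^{-1}(Z')=Z\cap X_1$.

Let $W\subset S$ be the image of $Z'$. By excision, $\alpha|_{X_1}$ comes from a class in $H^m_{Z'}(\Pro^1_S,G)$. Since $Z'$ misses the section at infinity, Lemma \ref{Line} shows that this class dies in $H^m_{\Aff^1_W}(\Aff^1_S,G)$. Take $Z_1=\varphi^{-1}(\Aff^1_W)$. Its dimension is at most $\dim Z+1\le d-c$.
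\end{proof}

\begin{proof}[Proof of Theorem \ref{Efface}]
Let $\Sigma$, $Z$, $\alpha$ be as in Definition \ref{DefEfface}, with $\Sigma$ consisting of closed points.

{\it Step (i): the versal torsor.} We use the standard construction of \cite[Part I, \S5]{GMS}. Choose an embedding $H\subset L=\GL_{n,k}$ such that $Y=L/H$ has positive dimension. Then $F=k(Y)$ is infinite. The $L$-torsor induced by $T$ is trivial near $\Sigma$. So, after shrinking $X$, there is an $H$-equivariant morphism $e:T\to L$. Consider
$$\Psi:L\times T\to L,\qquad (g,t)\mapsto g\,e(t).$$
It is isomorphic to the projection onto $L$. {\bf Since $T$ is smooth, $\Psi$ is smooth.} It is also $H$-equivariant, so it is the base change along $L\to Y$ of a morphism
$$\Phi:L\times X\to Y.$$
By descent $\Phi$ is smooth. The pull-back of $G$ to $L\times X$ is $\Phi^*(L\times^HG_0)$.

{\it Step (ii): effacing on $L\times X$.} The generic fibre $\mathcal X$ of $\Phi$ is a smooth affine $F$-variety. On it, $G$ comes from a group scheme over $F$. For $x\in\Sigma$ the morphism $L\times x\to Y$ is surjective. Hence the generic point $\eta_x$ of $L\times x$ lies in $\mathcal X$.

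Apply Proposition \ref{Constant} to the points $\eta_x$ and the pull-back of $\alpha$, and spread out. We obtain an open $O\subset L\times X$ containing all the $\eta_x$, and a closed $\mathcal Z\subset O$ of codimension $\ge c$ containing $(L\times Z)\cap O$, such that $\alpha$ dies in $H^m_{\mathcal Z}(O,G)$.

{\it Step (iii): specialization.} Each $L\times x$ with $x\in\Sigma$ is finite over $L$. So there is a dense open $L^0\subset L$ with $L^0\times\Sigma\subset O$. After shrinking $L^0$, the fibres of $\mathcal Z$ over $L^0$ have dimension at most $\dim X-c$.

If $k$ is infinite, restrict to the fibre over a rational point of $L^0$. This gives the required $X_1$ and $Z_1$.

If $k$ is finite, choose closed points $g_1,g_2\in L^0$ of coprime degrees $n_1,n_2$. Restrict to the fibre over $g_i$, and take the trace along $X_{k(g_i)}\to X$. Then, in a neighbourhood of $\Sigma$, the class $n_i\alpha$ dies with supports in a closed set of codimension $\ge c$. On the intersection of the two neighbourhoods, $\alpha$ dies with supports in the union of the two closed sets.
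\end{proof}

\section{Proof of Theorem \ref{Vector}}\label{ProofVector}

In the first two steps we work over a separable closure of $F$.

{\it Step (i): a non-split subquotient.} The group $N$ has a composition series with quotients $\ZZ/p$ or $\alpha_p$. Choose consecutive terms $N_1\subset N_2$ such that (\ref{MGN}) splits over $N_1$ but not over $N_2$. Use a splitting to regard $N_1$ as a subgroup of $G$. Let $G_2\subset G$ be the preimage of $N_2$, and put $Q=G_2/N_1$ and $P=N_2/N_1$. The extension
\begin{equation}\label{MQP}
0\to M\to Q\to P\to0
\end{equation}
does not split, since a retraction $Q\to M$ would give a retraction $G_2\to M$.

{\it Step (ii): reduction to $M[p]$.} The dual of (\ref{MQP}) is an extension of the constant group $\Gamma=M^\vee$ by the connected group $P^\vee$. Multiplication by $p$ on $Q^\vee$ kills $P^\vee$, so it factors through $\Gamma$. Its image $I$ is therefore constant. Hence $I\cap P^\vee=0$, and $I$ maps isomorphically onto $p\Gamma$. Choosing a basis of $\Gamma/p\Gamma$, we get an exact sequence of group schemes killed by $p$,
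\begin{equation}\label{DualSeq}
0\to P^\vee\to Q^\vee/I\to(\ZZ/p)^r\to0 .
\end{equation}
Its dual is a subextension of (\ref{MQP}),
\begin{equation}\label{SubSeq}
0\to\mu_p^r\to Q'\to P\to 0,\qquad \mu_p^r=M[p].
\end{equation}
Let $\xi_1,\dots,\xi_r$ be the $P^\vee$-torsors lying over the basis vectors in (\ref{DualSeq}). If all of them were trivial, then (\ref{DualSeq}) would split. So would (\ref{SubSeq}), and hence (\ref{MQP}). Thus some $\xi_i$ is non-trivial.

{\it Step (iii): the vector.} All these data are defined over a finite separable extension $F'$ of $F$. Cup products are compatible with the boundary maps of the dual sequences (\ref{DualSeq}) and (\ref{SubSeq}). So the $i$-th component of the boundary map
$$\delta:H^1(F',P)\to H^2(F',\mu_p^r)$$
is, up to sign, cup product with $\xi_i$. By Lemma \ref{Cup},
$$\delta((x))=\langle x\omega\rangle\quad\text{for all }x\in F',\qquad\text{where }\omega_i=\pm\omega(\xi_i).$$
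The vector $\omega$ is non-zero.

It follows that $\langle x\omega\rangle$ dies in $H^2(F',Q')$, hence in $H^2(F',Q)$. By Lemma \ref{Unipotent}, $H^2(F',N_1)=0$, so $H^2(F',G_2)\to H^2(F',Q)$ is injective. Therefore $\langle x\omega\rangle$ dies in $H^2(F',G_2)$, and so in $H^2(F',G)$. Thus $\omega$ is annihilating. \qed

\section{A basic valuation ring}\label{Basic}

Let $k$, $X$ and $G$ be as in Theorem \ref{Main}. Put $K=k(X)$ and $d=\dim X$. This section proves the following.

\begin{prop}\label{Valuation}
Suppose that $d\ge3$ and that $G$ is not split. Then there are a divisorial valuation ring $V\subset K$, centred at a closed point $x\in X$ and with residue field $\kappa$, and a class $\alpha\in H^2(V,G)$ such that
\begin{itemize}
\item[\rm(1)] $\alpha_K=0$;
\item[\rm(2)] $\alpha_\kappa$ is the image of a non-zero element of $H^2(\kappa,M[p])$;
\item[\rm(3)] $\alpha_\kappa\ne0$.
\end{itemize}
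\end{prop}

\begin{proof}
By Lemma \ref{Splitting}, $G$ is not split over a separable closure of $K$. Theorem \ref{Vector} gives a finite separable extension $K'/K$ and a non-zero annihilating vector $\omega$ over $K'$. Shrink $X$ so that it is affine and the following hold:
\begin{itemize}
\item $K'$ is the function field of a finite \'etale cover $f:X'\to X$;
\item the isomorphism $M[p]\cong\mu_p^r$ is defined over $X'$;
\item the forms $\omega_i$ are regular on $X'$.
\end{itemize}
Choose a closed point $x'\in X'$ at which some $\omega_l$ does not vanish, and put $x=f(x')$. Shrinking $X$ around $x$, choose an \'etale morphism $u=(u_1,\dots,u_d):X\to\Aff^d_k$ with $u^{-1}(0)=\{x\}$. Write
$$\omega_i=\sum_{j=1}^d g_{ij}\,du_j,\qquad g_{ij}\in k[X'].$$
After permuting the coordinates, $g_{l1}(x')\ne0$. Choose $e\in k[X']$ equal to $1$ at $x'$ and to $0$ at the other points of $f^{-1}(x)$.

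{\it The ring $V$.} Consider the elements
$$t=u_2/u_1,\qquad a=u_1/t^p,\qquad c_j=u_j/t^{p+1}\quad(2\le j\le d)$$
of $K$. Note that $c_2=a$. The formulas $u_1=t^pa$ and $u_j=t^{p+1}c_j$ define a birational morphism
$$\Spec k[t,a^{\pm1},c_3,\dots,c_d]\to\Aff^d_k .$$
Let $W\to X$ be its base change along $u$. Then $W$ is a smooth variety birational to $X$. The divisor $\{t=0\}\subset W$ maps to $x$ and is isomorphic to $\Spec k[a^{\pm1},c_3,\dots,c_d]$. Let $V$ be the local ring of $W$ at the generic point of this divisor. Its residue field is $\kappa=k(a,c_3,\dots,c_d)$.

For $j\ge2$ put $w_j=1+tc_j\in V^\times$. Since $d(t^p)=0$, one has
\begin{equation}\label{Logs}
\frac{du_1}{u_1}=\frac{da}{a},\qquad \frac{du_j}{u_1}=\frac{w_j}{a}\cdot\frac{dw_j}{w_j}\quad(j\ge2).
\end{equation}

{\it The class $\alpha$.} The ring $V'=V\otimes_{k[X]}k[X']$ is finite \'etale over $V$, and
$$V'\otimes_VK=K',\qquad V'\otimes_V\kappa=\prod_{z\in f^{-1}(x)}\kappa.$$
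Put $c=c_3$. Define $\beta=(\beta_1,\dots,\beta_r)\in H^2(V',\mu_p^r)$ by
$$\beta_i=[\,e\,c\,g_{i1},\ a)+\sum_{j\ge2}[\,e\,c\,g_{ij}\,w_j/a,\ w_j).$$
Let $\alpha\in H^2(V,G)$ be the trace of the image of $\beta$ in $H^2(V',G)$.

{\it The assertion (1).} By (\ref{Logs}), $\beta_{K'}=\langle(ec/u_1)\,\omega\rangle$. This class dies in $H^2(K',G)$, because $\omega$ is annihilating. Hence $\alpha_K=0$.

{\it The assertion (2).} Modulo $t$, all the $w_j$ become $1$. A function in $k[X']$ becomes, on the factor indexed by $z$, its value at $z$. So $\beta$ restricts to zero on the factors with $z\ne x'$. Hence $\alpha_\kappa$ is the image of
$$\big(\,[\,g_{i1}(x')\,c,\ a)\,\big)_{i}\ \in H^2(\kappa,\mu_p^r).$$
Put $\lambda=g_{l1}(x')\in k^\times$. The equation $y^p-y=\lambda c$ defines a cyclic extension of $\kappa$ of degree $p$ in which the $a$-adic valuation is inert. So $a$ is not a norm from this extension, and $[\lambda c,a)\ne0$.

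{\it The assertion (3).} The group scheme $G_\kappa$ comes from the fibre $G_x$ over the algebraically closed field $k$. By Lemma \ref{Splitting}, $M_\kappa$ is a direct factor of $G_\kappa$. It is a product of groups $\mu_s$. For $p\mid s$, the map $H^2(\kappa,\mu_p)\to H^2(\kappa,\mu_s)$ is the inclusion $\Br(\kappa)[p]\subset\Br(\kappa)[s]$. Thus $H^2(\kappa,M[p])\to H^2(\kappa,G)$ is injective, and (3) follows from (2).
\end{proof}

\begin{rem}
By (3), the class $\alpha$ stays non-zero over the henselization and the completion of $V$. So injectivity fails for these rings too.
\end{rem}

\section{Proof of Theorem \ref{Main}}\label{Final}

Suppose that $G$ is split, and let $R$ be a regular semi-local domain over $X$ with fraction field $K$. By Lemma \ref{Unipotent}, $H^2(R,G)=H^2(R,M)$ and $H^2(K,G)=H^2(K,M)$. For a group of multiplicative type over a regular semi-local domain, the map $H^2(R,M)\to H^2(K,M)$ is injective \cite[Thm.~4.3]{CTS}. So (a) implies (b). Clearly (b) implies (c).

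If $\dim X\ge3$, then (c) implies (a) by Proposition \ref{Valuation}. In any dimension, (b) implies (c) for the pull-back of $G$ to $X\times\Aff^3$. That pull-back is therefore split, and restriction to $X\times\{0\}$ gives (a). \qed

\begin{proof}[Proof of Corollary \ref{Abelian}]
{\it The assertion (i).} All the group schemes $A[n]$ have constant multiplicative rank, and those with $p\nmid n$ are of multiplicative type. Let $R$ be a regular domain over $X$, with generic point $j:\Spec K\to\Spec R$. A rational section of an abelian scheme over a regular base is defined everywhere \cite[8.4, Cor.~6]{BLR}. So $A=j_*A_K$ on the small \'etale site, and the Leray spectral sequence shows that $H^i(R,A)$ is torsion for $i\ge1$. The Kummer sequences now give
\begin{equation}\label{Colim}
H^2(R,A)=\varinjlim_nH^2(R,A[n]).
\end{equation}
If every $A[p^n]$ is split, injectivity follows from (\ref{Colim}) and Theorem \ref{Main}.

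Suppose that some $A[p^n]$ is not split. Apply Proposition \ref{Valuation} to its pull-back to $X\times\Aff^3$. We get a class $\alpha\in H^2(V,A[p^n])$ which is generically zero. The groups $A[p^s]$ with $s\ge n$ all have the same subgroup $M[p]$. So the proof of assertion (3) of that proposition shows that $\alpha_\kappa$ is non-zero in every $H^2(\kappa,A[p^s])$. By (\ref{Colim}), the image of $\alpha$ in $H^2(V,A)$ is non-zero.

{\it The assertion (ii).} If $A$ is constant on a finite \'etale cover, then every $A[p^n]$ is split by Lemma \ref{Splitting}.

Conversely, suppose that all the $A[p^n]$ are split. The splittings are unique, hence compatible. So $A[p^\infty]$ is the product of its multiplicative and \'etale parts. By the Serre--Tate theorem \cite[Thm.~2.1]{Ka}, the restriction of $A$ to the completed local ring of a closed point is then the trivial deformation.

Since $X$ is normal, $A$ has a polarization \cite[XI, Thm.~1.4]{Ra}. On a connected finite \'etale cover $X'$ it acquires a full level structure of some level $\ge3$ prime to $p$. By rigidity of polarizations and level structures, the morphism from $X'$ to the fine moduli scheme is constant on the formal neighbourhood of a closed point. So it is constant, and $A_{X'}$ is constant.

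{\it The assertion (iii).} We may assume that $X$ is affine. Write $n=p^sn'$ with $p\nmid n'$. Put
$$G_0=\mu_{p^s}\times\ZZ/p^s\times(\ZZ/n')^2,\qquad H=\underline{\rm Aut}(G_0),\qquad T=\underline{\rm Isom}(G_0,A[n]).$$
Let $\widehat{\mathcal O}$ be the completed local ring of a closed point of $X$, with maximal ideal $\mathfrak m$. Let $q\in1+\mathfrak m$ be the Serre--Tate parameter. Over $\widehat{\mathcal O}$, the group $A[n']$ is constant, and $A[p^s]$ is the extension of $\ZZ/p^s$ by $\mu_{p^s}$ whose fibre over $i$ is $y^{p^s}=q^i$. So $T_{\widehat{\mathcal O}}$ is a finite disjoint union of schemes
$$\Spec\widehat{\mathcal O}[y]/(y^{p^s}-q^i),\qquad p\nmid i .$$
The function $q-1$ is a coordinate on the universal deformation space \cite[Thm.~2.1]{Ka}, and the classifying morphism is smooth. Hence $q-1\notin\mathfrak m^2$. The schemes above are therefore regular, and they are faithfully flat over $\widehat{\mathcal O}$. Thus $T$ is an $H$-torsor which is smooth over $k$, and Theorem \ref{Positive} applies to $A[n]=T\times^HG_0$.

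Finally, $q$ is not a $p$-th power, so $A[p]$ is not split. If $\dim X\ge3$, injectivity fails for $A[p]$ on the variety $W$ of Section \ref{Basic}.
\end{proof}

\end{document}
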